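# Mobility of a Weakly Twisted Spiral in a Noisy Complex Ginzburg-Landau Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear response of a spiral wave to white noise is analyzed in the two-dimensional complex Ginzburg-Landau equation (CGLE). The adjoint zero modes are constructed for a small nonlinear frequency shift $c$, and the core mobility is proved to be $|c|/4+O(|c|^3)$. This corrects the estimate $2|c|/\pi^2$ of Aranson, Chaté and Tang. An exact relation extends the result to arbitrary linear dispersion, and the diffusion constant of the overall phase is also obtained.

---

The diffusion of vortices controls how quickly a two-dimensional system with a complex order parameter can order. In an equilibrium planar magnet, a vortex drags a phase field of unlimited range, and its mobility vanishes logarithmically with the system size. In oscillatory media and driven condensates [1,2], the vortex emits spiral waves, which carry distant disturbances away from it.

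The standard description of the latter situation is the CGLE,

$$\partial_t a=a-(1+ic)|a|^2a+(1+ib)\nabla^2a+\eta. \tag{1}$$

The real and imaginary parts of $\eta$ are independent noises, each with correlator $2T\delta(\mathbf x-\mathbf x')\delta(t-t')$. Aranson, Chaté and Tang [3] found that the spiral core diffuses, with mean-square displacement $4\mu Tt$. For $b=0$, they computed the mobility $\mu$ numerically from the adjoint translation modes, and estimated $\mu\simeq2c/\pi^2$ at small $c$.

These modes have also been computed by Biktasheva and coworkers [4], and their exponential decay has been proved under spectral hypotheses by Sandstede and Scheel [5]. The deterministic motion of weakly twisted spirals has been derived by matched asymptotics [6], and Hagan's formula for the wavenumber $k$ [7] has been proved [8]. To our knowledge, the estimate of Ref. [3] has not been revised.

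In this Letter, we prove that for $b=0$ and small $c\ne0$ the decaying adjoint translation modes exist and are unique, and that

$$\mu=\frac{|c|}{4}+O(|c|^3). \tag{2}$$

The leading term exceeds that of Ref. [3] by the factor $\pi^2/8$, and there is no quadratic term. Secondly, we derive the exact relation

$$\mu(b,c)=\big[1+b^2+b(c-b)k(q)^2\big]\,\mu(0,q),\qquad q=\frac{c-b}{1+bc}, \tag{3}$$

where $1+bc>0$ and $k(q)$ is the wavenumber at parameters $(0,q)$. Finally, we show that for $b=0$ and $c\to0$ the overall phase diffuses with constant

$$D_\psi=\frac{7\zeta(3)}{4\pi}\,c^2k^2T\,[1+o(1)]. \tag{4}$$

These statements concern the linear-response coefficients defined in Eq. (7). As in Ref. [3], reading them as long-time diffusion constants presupposes a stable spiral. The proofs do not use stability.

We take $b=0$ and $c>0$; conjugation combined with a reflection reverses the sign of $c$. The spiral is $a=e^{-i\omega t}A$, with $A=F(r)e^{i(\theta+\psi(r))}$ and $\omega=c(1-k^2)$. Setting

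$$v=-\psi',\qquad g^2=r^{-2}+v^2,\qquad \Gamma=1-k^2-F^2,$$

the profile obeys

$$F''+F'/r=F(g^2-k^2-\Gamma),\qquad (rF^2v)'=crF^2\Gamma. \tag{5}$$

We use the following facts from Theorem 1.3 of Ref. [8]. For all small $c$ there is a solution with $F(0)=v(0)=0$, for which $F$ is positive and increases to $\sqrt{1-k^2}$, and $v\to k$. Moreover, $k$ is bounded above and below by constant multiples of $c^{-1}e^{-\pi/2c}$.

Perturbations of $A$ evolve under

$$\mathcal Lh=\nabla^2h+(1+i\omega)h-(1+ic)(2|A|^2h+A^2\bar h). \tag{6}$$

Its symmetry modes are $\partial_xA$, $\partial_yA$ and $iA$. Let $u_x,u_y,u_\psi$ be decaying zero modes of $\mathcal L^\dagger$ in the same angular sectors, biorthonormal to them for $\langle u,h\rangle=\mathrm{Re}\int\bar uh\,d^2x$. Projecting the noise on these modes gives [3]

$$\mu=\langle u_x,u_x\rangle,\qquad D_\psi=T\langle u_\psi,u_\psi\rangle, \tag{7}$$

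where the variance of the phase is $2D_\psi t$.

In the translation sector we write $h=e^{i(\theta+\psi)}[\mathrm{Re}(pe^{i\theta})+i\,\mathrm{Re}(i\tau e^{i\theta})]$, with complex $p(r)$ and $\tau(r)$. Define

$$\Lambda=\partial_r^2+r^{-1}\partial_r-r^{-2}-(F''+F'/r)/F,\qquad \mathcal Df=F(f/F)'.$$

Then $\mathcal Lh=0$ becomes

$$\begin{aligned}(\Lambda-2F^2)p+2\tau/r^2+2iv\mathcal D\tau&=0,\\ \Lambda\tau+2p/r^2+2iv\mathcal Dp+2icF^2p&=0.\end{aligned}\tag{8}$$

The mode $\partial_xA$ corresponds to $w=(p_w,\tau_w)=(F',\,F(r^{-1}+iv))$, and $\partial_yA$ to $-iw$. By Eq. (5), the transpose of $v\mathcal D$ for the measure $r\,dr$ is $-v\mathcal D-c\Gamma$. The transposed system is therefore

$$\begin{aligned}e_p&\equiv(\Lambda-2F^2)p+2\tau/r^2-2iv\mathcal D\tau+2ic(F^2-\Gamma)\tau=0,\\ e_\tau&\equiv\Lambda\tau+2p/r^2-2iv\mathcal Dp-2ic\Gamma p=0.\end{aligned}\tag{9}$$

If $U=(p,\tau)$ is a regular decaying solution, $u_x$ corresponds to the complex conjugate of $U/\pi N$, and $u_y$ to $-i$ times this conjugate. Thus

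$$\mu=\frac{M}{\pi|N|^2},\qquad M=\int_0^\infty(|p|^2+|\tau|^2)\,r\,dr,\qquad N=\int_0^\infty(pp_w+\tau\tau_w)\,r\,dr. \tag{10}$$

We first collect bounds on the profile. Below, $X\lesssim Y$ means $|X|\le CY$, with $C$ independent of $r$ and of small $c$. We put

$$P=rv,\qquad \kappa=ck,\qquad r_1=e^{1/c},\qquad \varepsilon=(1+r)^{-3/4}+k/c,\qquad E=|\nabla A|^2=F'^2+F^2g^2.$$

Since $F$ increases, $0\le\Gamma\le1$, and Eq. (5) gives $0<v\le cr/2$. It also gives $[r^3(F/r)']'=r^2F(v^2+F^2-1)$ and $v'=c\Gamma-v/r-2vF'/F$. Hence, on any fixed interval $0<r\le r_0$,

$$F'/F=r^{-1}+O(r),\qquad (rF'/F)'=O(r),\qquad v'=O(c). \tag{11}$$

Integrating the first of Eqs. (5) from $1$ to $r$ and using $F'\ge0$, we find

$$\int_1^rF\Gamma s\,ds\le F(r)\Big[C+\int_1^r(1+P^2)\frac{ds}{s}\Big].$$

The second then gives $P\le c[C+\int_1^r(1+P^2)\,ds/s]$. It follows that $P\le\tan(c\ln r+Cc)$, and so $P\lesssim c(1+\ln r)\lesssim1$, for $1\le r\le r_1$.

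Next, $F$ is a positive solution of $\nabla^2F+(1-F^2-g^2)F=0$. Comparison with the first Dirichlet eigenfunction of the annulus $r/2<|\mathbf x|<r$ yields

$$1-F(r)^2\le C/r^2+\max_{[r/2,r]}g^2. \tag{12}$$

Thus $F(r_0)^2\ge1/2$ at a large fixed $r_0$, and by Eq. (11) $F$ is comparable to $\min(r,1)$. Because $rF^2v$ increases, the maximum in Eq. (12) is $\lesssim g(r)^2$. Using Eq. (5) and the mean value theorem on $[r-\frac12,r]$ for the derivatives, we obtain

$$1-F^2=k^2+\Gamma\lesssim g^2,\qquad F',\,F''\lesssim g^2\qquad(r\ge1). \tag{13}$$

To control $v$ beyond $r_1$, we introduce $Q=F^2P+crFF'\ge0$. Equations (5) give the exact identity

$$Q'=cr(E-k^2F^2). \tag{14}$$

The function $f=Q/r$ satisfies $f^2\le2E$, and therefore $f'\ge cf^2/2-ck^2-f/r$. If $f$ ever exceeded $\max(4k,8/cr)$, it would continue to do so, with $f'\ge cf^2/4$, and would blow up at finite $r$. Together with the bound for $r\le r_1$, this proves

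$$v\lesssim k+\frac1{cr},\qquad v\lesssim c\varepsilon,\qquad g\lesssim\varepsilon,\qquad v'\lesssim c\varepsilon g\qquad(r\ge1). \tag{15}$$

Now let $m_w=p_w/\tau_w=(rF'/F)/(1+iP)$ and $\beta_w=\tau_w'/\tau_w$. From Eqs. (11), (13) and (15),

$$\begin{aligned}&m_w=1+O(r^2),\quad m_w',\,\beta_w=O(r)&&(r\le r_0),\\ &m_w,\ m_w',\ \beta_w\lesssim\varepsilon&&(r\ge1).\end{aligned}\tag{16}$$

The quantity $1+m_w^2$ is bounded away from zero, since $m_w$ is nearly real on bounded intervals and small outside them.

By compactness, $F$ tends as $c\to0$ to the vortex profile $F_0$ at $c=0$, which is unique and has $F_0'>0$ [9]. Let $m_0=rF_0'/F_0>0$ and $\beta_0=F_0'/F_0-1/r$. The above bounds at small and large $r$ show that $F,m_w,m_w',\beta_w$ converge to $F_0,m_0,m_0',\beta_0$ uniformly on $(0,\infty)$.

We now construct $U$, using the known solution $w$ to reduce Eqs. (9) to one scalar equation. For any $(p,\tau)$, the Wronskian

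$$W=r\big[pp_w'-p'p_w+\tau\tau_w'-\tau'\tau_w+2iv(p\tau_w+\tau p_w)\big] \tag{17}$$

obeys $W'=-r(p_we_p+\tau_we_\tau)$. It therefore vanishes identically for regular solutions. Write

$$\tau=Y\tau_w,\qquad m=p/\tau=m_w+Z,\qquad \beta=\tau'/\tau=\beta_w+\lambda,$$

so that $\lambda=Y'/Y$. The condition $W=0$ reads

$$\lambda=\frac{Zm_w'-m_wZ'+2iv(2m_w+Z)}{1+m_w^2+m_wZ}. \tag{18}$$

The equation $\tau e_p-pe_\tau=0$ and its counterpart for Eqs. (8) are

$$\begin{aligned}&m''+(r^{-1}+2\beta)m'-2F^2(m-ic)+2ivmm'\\&\qquad+2(1-m^2)\big[r^{-2}-ic\Gamma-iv(\beta-F'/F)\big]=0,\\ &m_w''+(r^{-1}+2\beta_w)m_w'-2F^2(m_w+icm_w^2)-2ivm_wm_w'\\&\qquad+2(1-m_w^2)\big[r^{-2}+iv(\beta_w-F'/F)\big]=0.\end{aligned}\tag{19}$$

Their difference is a closed equation for $Z$,

$$Z''+(r^{-1}+2\beta_w)Z'+2\lambda m'-2F^2Z-\frac{2(2m_w+Z)Z}{r^2}+2icF^2(1+m_w^2)=2i\mathcal R, \tag{20}$$

where

$$\mathcal R=c\Gamma(1-m^2)+v\big[(1-m^2)(\beta-F'/F)+(1-m_w^2)(\beta_w-F'/F)-mm'-m_wm_w'\big].$$

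Conversely, Eqs. (18) and (20) imply $p_we_p+\tau_we_\tau=0$ and $\tau e_p-pe_\tau=0$. They thus imply Eqs. (9), provided $1+mm_w\ne0$.

At $c=0$, the linear part of Eq. (20) is the real operator

$$\mathcal Az=z''+(r^{-1}+2\beta_0)z'+\frac{2m_0'(m_0'z-m_0z')}{1+m_0^2}-\Big(2F_0^2+\frac{4m_0}{r^2}\Big)z. \tag{21}$$

As in the theory of the equilibrium vortex [10], the translation mode supplies a maximum principle. Indeed, Eq. (19) at $c=0$ gives

$$\mathcal Am_0=-2(1+m_0^2)/r^2<0. \tag{22}$$

Let $\rho$ be one of $1$, $(1+r)^{-3/4}$, $e^{r/2}$ and $e^r$. Then $\mathcal A\rho\le-\rho/2$ at large $r$, and $\mathcal A\rho\lesssim r^{-2}$ on bounded intervals. Also $m_0\lesssim\rho$, by Eq. (13). For large $K$, the function $\rho+Km_0$ is therefore comparable to $\rho$, and $-\mathcal A(\rho+Km_0)\ge C^{-1}(1+r^{-2})\rho$. By linearity, $\rho=\varepsilon$ admits such a barrier too, uniformly in $c$.

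For $\rho=\varepsilon$ or $e^{r/2}$, define

$$\|z\|=\sup\frac{(1+r^{-1})|z|+|z'|}{\rho},\qquad \|f\|_*=\sup\frac{|f|}{(1+r^{-1})\rho}.$$

Solve $\mathcal Az=f$ on $[1/j,j]$ with zero boundary values, and let $j\to\infty$. The barrier gives $z\lesssim\rho\|f\|_*$. Near the origin $\mathcal Ar=-3/r+O(r)$, so comparison with $r$ improves this to $z\lesssim r\|f\|_*$. Interior estimates then bound $z'$, and we obtain $\|z\|\lesssim\|f\|_*$. The solution is unique, because a homogeneous solution of finite norm lies below every positive multiple of $e^r+Km_0$.

We apply this with $\rho=\varepsilon$. Set $Z=ic\chi+z$, where $\chi=r^2/(1+r^2)$, and write Eq. (20) as $\mathcal Az=\mathcal N(z)$. At $z=0$, the two terms that do not decay combine into $2icF^2(1-\chi+m_w^2)$. This and all remaining terms are $O(c\varepsilon)$, by Eqs. (11), (13), (15) and (16). Hence $\|\mathcal N(0)\|_*\lesssim c$.

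On a ball $\|z\|\le Cc$, the quantities $Z,Z',\lambda,v$ and $vF'/F$ are $O(c)$, and the denominator in Eq. (18) stays away from zero. The uniform convergence of the coefficients then gives

$$\partial\mathcal N/\partial z=o(1)(1+r^{-2}),\qquad \partial\mathcal N/\partial z'=o(1).$$

So $\mathcal A^{-1}\mathcal N$ is a contraction on a suitable such ball, and its fixed point satisfies

$$Z=ic+O(c\varepsilon),\qquad Z'=O(c\varepsilon). \tag{23}$$

Since $\lambda$ is bounded, the resulting $U$ is bounded near the origin. It is then regular there, an isolated singularity of a bounded solution of $\mathcal L^\dagger u=0$ being removable.

Every bounded regular solution $\tilde U$ of Eqs. (9) is a multiple of $U$. To see this, differentiate the function $Z$ belonging to $U+s\tilde U$ at $s=0$. The result, $\dot Z=(\tilde p\tau-p\tilde\tau)/\tau^2$, solves $\mathcal A\dot Z=\mathcal N'(z)\dot Z$. Regularity makes $\dot Z=O(r^2)$ at the origin, while $|\tau|\ge C^{-1}e^{-Ccr}/r$ at large $r$. Thus $\dot Z$ has finite norm for $\rho=e^{r/2}$. The operator $\mathcal A^{-1}\mathcal N'(z)$ is a contraction in this norm as well, so $\dot Z=0$. Equation (18) then shows that $\tilde\tau/\tau$ is constant.

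The shape of $U$ is expressed through Hagan's Cole-Hopf variable [7] and a small envelope,

$$H=\exp\Big(-c\int_0^rv\,dr\Big),\qquad \gamma=(1+r)^{-1/2}+\frac{k}{c^3}(1+\kappa r).$$

Equation (13) implies $k\lesssim v$ for $r\ge C/k$, so $H\lesssim e^{-\kappa r/C}$. Inserting Eq. (23) in Eq. (18) gives $\lambda=-2cv+icm_w'+O(c\varepsilon^2)$. Here $c\varepsilon^2\lesssim c(1+r)^{-3/2}+k^2/c$. We integrate the first part of this error from infinity and the second from zero. With a suitable normalization, $\ln(Y/H^2)=O(c\gamma)$, and hence

$$Y\lesssim H^{3/2},\qquad Y-H^2\lesssim c\gamma H^{3/2}. \tag{24}$$

In particular, $U$ decays exponentially. It is close to $H^2w$ rather than to $w$.

The errors in $M$ and $N$ are all controlled by

$$rg^2\lesssim\gamma\quad(r\ge1),\qquad \int_0^\infty\gamma HE\,r\,dr\lesssim1. \tag{25}$$

For $1\le r\le r_1$, both follow from $g\lesssim1/r$ and $\kappa r\le1$. For $r\ge r_1$, we use $g\lesssim(1+\kappa r)/cr$. This gives the first bound, and a contribution $O(c^{-2}r_1^{-1/2}+c^{-5}k|\ln\kappa|)=o(1)$ to the integral.

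Since $p=Y(p_w+Z\tau_w)$, with $Z=O(c)$ and $m_w\lesssim\varepsilon\lesssim\gamma$, Eqs. (24) and (25) give

$$\begin{aligned}N&=N_0+O(c),&N_0&=\int_0^\infty H^2(F'^2+\tau_w^2)\,r\,dr,\\ M&=M_0[1+O(c^2)]+O(c),&M_0&=\int_0^\infty H^4E\,r\,dr.\end{aligned}\tag{26}$$

These integrals can be evaluated without solving for the profile. Let $I_j=k^2\int_0^\infty H^jr\,dr$. Because $(H^2)'=-2cvH^2$ and $(1-F^2)v\lesssim c\gamma Er$,

$$\mathrm{Im}\,N_0=2\int_0^\infty H^2F^2v\,dr=\frac1c+O(c). \tag{27}$$

For the real part, Eq. (14) gives

$$(H^2Q)'=crH^2\big[F'^2+F^2(r^{-2}-v^2)-k^2F^2-2cvFF'\big].$$

The left side integrates to zero, so $\mathrm{Re}\,N_0\lesssim I_2+c^2$.

Consider next $G=H^2(1+Q^2)$. For $r\ge1$ we have $Q=P+O(crg^2)$, $E=g^2+O(g^4)$ and $1+P^2=r^2g^2$. The terms $r^2vg^2$ therefore cancel in its derivative, leaving

$$G'=2cH^2\big[rQ(E-k^2F^2)-v(1+Q^2)\big]=k^2r^2(H^2)'+O(c^2H^2r^2g^4). \tag{28}$$

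For $r\le1$ the remainder is $O(c^2)$. By Eq. (25), its absolute value has integral $O(c^2)$ over the half-line.

Since $G(0)=1$ and $G(\infty)=0$, Eq. (28) yields $I_2=\frac12+O(c^2)$. It also shows that $G\lesssim1$, and so $HP\lesssim1$. An integration by parts gives $I_j=\frac12jck^2\int H^jP\,r\,dr\lesssim cI_{j-1}$. Consequently,

$$I_4\lesssim c^2,\qquad |N|^2=c^{-2}+O(1). \tag{29}$$

To evaluate $M_0$, let $S(Q)=\int_Q^\infty(1+s^2)^{-2}ds$, so that $S(0)=\pi/4$. Using Eq. (14) and integrating by parts,

$$cM_0=\int_0^\infty\frac{G^2Q'}{(1+Q^2)^2}\,dr+O(cI_4)=\frac\pi4+2\int_0^\infty S(Q)GG'\,dr+O(cI_4). \tag{30}$$

We have $S\lesssim(1+Q^2)^{-3/2}$ and $P\lesssim1+Q$, whence $SGP\lesssim H^2$. By Eq. (28), the last integral is $O(cI_4+c^2)$. Therefore $M=\pi/(4c)+O(c)$. Together with Eqs. (10) and (29), this proves Eq. (2).

The origin of the discrepancy with Ref. [3] can be seen at distances where $s=c\ln r$ is fixed in $(0,\pi/2)$. There, Eqs. (14) and (28) give $P\simeq\tan s$ and $H\simeq\cos s$, so that

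$$\tau_w\simeq\frac{e^{is}}{r\cos s},\qquad \tau\simeq\frac{e^{is}\cos s}{r}.$$

This range accounts for both leading terms:

$$M\simeq\frac1c\int_0^{\pi/2}\cos^2s\,ds=\frac{\pi}{4c},\qquad N\simeq\frac1c\int_0^{\pi/2}e^{2is}\,ds=\frac ic.$$

Replacing both modes by $1/r$ up to the screening length $1/\kappa$ would give $M=N=\pi/2c$, and the value $2c/\pi^2$. That replacement requires $c\ln r\ll1$. The adjoint mode, which is the conjugate of $U$, has the phase $-s$ of the oppositely twisted spiral, as in the core solvability condition of Ref. [6]. Outside the core it also carries the weight $H^2$.

We now turn to $b\ne0$ and $1+bc>0$. Let $A$, $\omega$ and $k$ belong to the spiral at parameters $(0,q)$, and suppose that it has exponentially decaying adjoint modes $u_x,u_y$. We have just proved this for small $q\neq0$. The usual similarity transformation [1,7] gives the spiral at $(b,c)$ as $\sigma A(\mathbf x/\ell)$, with frequency $(b+\omega)/(1-b\omega)$ and

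$$\ell^2=1-b\omega,\qquad \sigma^2=\frac{1+b^2}{(1+bc)(1-b\omega)}.$$

In the variable $\mathbf x/\ell$, its linearization is $\ell^{-2}(1+ib)\mathcal L$. The adjoint modes are thus proportional to $(1+ib)u_\alpha$, and only their normalization is needed. This follows from the identity

$$\mathcal L(ix_\beta A)=2i\,\partial_\beta A, \tag{31}$$

which also underlies the law of motion of scroll filaments [11]. Pairing it with $u_\alpha$ gives $\langle u_\alpha,i\partial_\beta A\rangle=0$.

The biorthonormal modes are therefore $(1+ib)u_\alpha(\mathbf x/\ell)/\sigma\ell$, and $\mu(b,c)=(1+b^2)\sigma^{-2}\mu(0,q)$. Substituting $\omega=q(1-k^2)$ gives Eq. (3). In particular, for any fixed $b$,

$$\mu(b,c)=\frac{(1+b^2)\,|c-b|}{4(1+bc)}+O(|c-b|^3)\qquad(c\to b). \tag{32}$$

The leading slope is $1/4$ along the whole line $b=c$. Equation (3) also carries the numerical values of Ref. [3] over to $b\neq0$, wherever the corresponding spiral is stable.

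It remains to treat the overall phase, again at $b=0$. We seek $u_\psi\propto A(R+i\Phi)$, with real radial $R$ and $\Phi$. For regular solutions, one component of $\mathcal L^\dagger u_\psi=0$ integrates to $\Phi'=2vR$. The other is

$$R''+(r^{-1}+2F'/F)R'+2v\Phi'+2c\Gamma\Phi-2F^2(R+c\Phi)=0.$$

The ratio $n=R/\Phi$ then obeys

$$n''+(r^{-1}+2F'/F+6vn)n'-2F^2(n+c)+(2c\Gamma+4v^2n)(1+n^2)=0. \tag{33}$$

At $c=0$ the linear part is $\mathcal B=\partial_r^2+(r^{-1}+2F_0'/F_0)\partial_r-2F_0^2$, and

$$\mathcal B(1-F_0^2)=-6F_0'^2-2F_0^2/r^2<0.$$

We repeat the barrier argument with $1-F_0^2$ in place of $m_0$, the weights $1$, $(1+r^2)^{-3/8}$, $\cosh(r/2)$ and $\cosh r$, and the condition $n'(0)=0$. The factors $1+r^{-1}$ are dropped from the norms. At $n=-c$ the residual of Eq. (33) is $O(c\varepsilon)$, so the contraction gives $n=-c+O(c\varepsilon)$. Uniqueness follows as before.

Thus $\Phi'/\Phi=-2cv+O(c^2\varepsilon^2)$, and $\Phi$ satisfies the estimates (24). Since $k^2\int\gamma Hr\,dr$ is exponentially small in $1/c$,

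$$\frac{D_\psi}{T}=\frac{\int F^2(R^2+\Phi^2)\,r\,dr}{2\pi\big(\int F^2\Phi\,r\,dr\big)^2}=\frac{k^2}{2\pi}\Big[\frac{(1+c^2)I_4}{I_2^2}+O(c^3)\Big]. \tag{34}$$

These integrals are dominated by distances where $\varrho=\kappa r$ is of order one. The function $y=cQ$ obeys $0\le y\lesssim1+\varrho$. On compact intervals of $\varrho>0$, Eq. (14) becomes $\varrho\,dy/d\varrho=y^2-\varrho^2+o(1)$. Any limit as $c\to0$ is thus $y=-\varrho h'/h$, where $h$ is a positive, nonincreasing solution of the modified Bessel equation of order zero. This forces $h\propto K_0$. Since $cP=y+o(1)$, the function $H$, normalized at $\varrho=1$, converges to $K_0(\varrho)/K_0(1)$.

The limit may be taken under the integrals. At large $\varrho$ the decay is uniformly exponential, because $k\lesssim v$. At small $\varrho$, the inequality $dy/d\varrho\ge-\varrho$ gives $y(\varrho)\le y(\varrho_0)+\varrho_0^2/2$ for $\varrho<\varrho_0$. Choosing $\varrho_0$ small makes $cP\le1/4$ there, so the normalized $H$ is $O(\varrho^{-1/4})$. Finally [12],

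$$\int_0^\infty K_0^2\,\varrho\,d\varrho=\frac12,\qquad \int_0^\infty K_0^4\,\varrho\,d\varrho=\frac{7\zeta(3)}8.$$

Hence $I_4/I_2^2=\frac72\zeta(3)c^2[1+o(1)]$, which proves Eq. (4).

In conclusion, we have determined the linear response to white noise of all three collective coordinates of a weakly twisted spiral. The core mobility is $|c|/4$ up to cubic corrections, and it collects contributions from all scales between the core size and the screening length. Its dependence on linear dispersion is given exactly by Eq. (3). The phase responds mainly to noise at the screening length and diffuses exponentially more slowly. Effects of higher order in $T$, including the vortex nucleation studied in Ref. [3], are not addressed here.

---

[1] I. S. Aranson and L. Kramer, Rev. Mod. Phys. **74**, 99 (2002).

[2] G. Wachtel, L. M. Sieberer, S. Diehl, and E. Altman, Phys. Rev. B **94**, 104520 (2016).

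[3] I. S. Aranson, H. Chaté, and L.-H. Tang, Phys. Rev. Lett. **80**, 2646 (1998); arXiv:patt-sol/9709005.

[4] I. V. Biktasheva, Yu. E. Elkin, and V. N. Biktashev, Phys. Rev. E **57**, 2656 (1998); I. V. Biktasheva and V. N. Biktashev, J. Nonlinear Math. Phys. **8** (Suppl.), 28 (2001).

[5] B. Sandstede and A. Scheel, *Spiral Waves: Linear and Nonlinear Theory*, Mem. Amer. Math. Soc. **285** (2023).

[6] M. Aguareles, S. J. Chapman, and T. Witelski, Physica D **239**, 348 (2010), arXiv:0901.1970; Physica D **414**, 132699 (2020), arXiv:1909.13554.

[7] P. S. Hagan, SIAM J. Appl. Math. **42**, 762 (1982).

[8] M. Aguareles, I. Baldomá, and T. M-Seara, *A rigorous derivation of the asymptotic wavenumber in spiral wave solutions of the complex Ginzburg-Landau equation*, J. Eur. Math. Soc.; theorem numbering as in arXiv:2306.02191.

[9] R.-M. Hervé and M. Hervé, Ann. Inst. H. Poincaré Anal. Non Linéaire **11**, 427 (1994); X. Chen, C. M. Elliott, and T. Qi, Proc. R. Soc. Edinburgh A **124**, 1075 (1994).

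[10] F. Pacard and T. Rivière, *Linear and Nonlinear Aspects of Vortices* (Birkhäuser, Boston, 2000).

[11] M. Gabbay, E. Ott, and P. N. Guzdar, Phys. Rev. Lett. **78**, 2012 (1997).

[12] D. H. Bailey, J. M. Borwein, D. Broadhurst, and M. L. Glasser, J. Phys. A **41**, 205203 (2008).
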